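\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ric}{Ric}

\title[Weak type $(1,1)$ of diffusion maximal operators]{Weak type $(1,1)$ of diffusion maximal operators:\\ a Hardy criterion, convex counterexamples\\ and sharp logarithmic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the maximal operator of a diffusion semigroup, symmetric or not, on a weighted manifold whose measure need not be doubling. We prove that it is of weak type $(1,1)$ whenever the local scale of the generator satisfies a Hardy inequality. This extends the Gaussian and inverse Gaussian theorems to nonlinear drifts, and it covers every complete manifold with Ricci curvature bounded below and a spectral gap. Positive curvature is not enough: the weak type $(1,1)$ holds for every potential on the line, but fails for a generic uniformly convex potential in the plane. In each dimension $n\ge2$, the worst constant for convex potentials of condition number $\kappa$ has order $\log\kappa$. The worst constant for $n$-manifolds of nonnegative Ricci curvature has order $\log n$.
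\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

By Stein's theorem \cite{Stein}, the maximal operator of a symmetric diffusion semigroup is bounded on $L^p$ for $1<p\le\infty$. The endpoint $p=1$ is not covered by this theorem, and for nondoubling measures it has largely been studied one example at a time. For the Ornstein--Uhlenbeck operator and the Gaussian measure, the weak type $(1,1)$ is due to B.~Muckenhoupt \cite{Mu} on the line and to P.~Sj\"ogren \cite{Sj} in every dimension. F.~Salogni \cite{Sa} proved it for the inverse Gaussian measure. Nonsymmetric linear drifts were then treated by V.~Casarino, P.~Ciatti and P.~Sj\"ogren \cite{CCS} in the Gaussian case, and by these authors with T.~Bruno \cite{BCCS} in the inverse Gaussian case.

\medskip

A parallel theory deals with exponential volume growth. There the weak type $(1,1)$ is known for noncompact symmetric spaces \cite{An}, Damek--Ricci spaces \cite{ADY}, the Laplacian with constant drift \cite{LSW} and certain product manifolds \cite{LZ}. All these results rest on a formula, or on precise pointwise estimates, for the kernel of the semigroup. They leave open the question of which properties of an operator such as
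\[
\LL=\Delta-\langle\nabla V,\nabla\rangle+\langle Z,\nabla\rangle
\]
make its maximal operator of weak type $(1,1)$ for the measure $e^{-V}dx$. Since so much of Gaussian analysis extends to uniformly convex potentials \cite{BGL}, positive Bakry--\'Emery curvature is a natural candidate.

\medskip

In this paper we give a general sufficient condition, and we show that positive curvature is not one. The condition is a Hardy inequality for the radius of the balls on which $\LL$ resembles the Euclidean Laplacian. In the Gaussian settings this is the familiar radius $1/(1+|x|)$. The criterion contains the weak type $(1,1)$ theorems of \cite{Sj,Sa,CCS,BCCS}. It applies equally to measures like $\exp(\pm|x|^p)\,dx$ with nonsymmetric nonlinear drifts, and to all manifolds with a lower Ricci bound and a spectral gap. On the other hand, the weak type $(1,1)$ fails for most smooth potentials in $\R^2$ with $\nabla^2V\ge I$, in the sense of Baire category.

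The upper bound and the counterexample match quantitatively. In particular, they determine the growth with the dimension under nonnegative Ricci curvature. For the heat semigroup in $\R^n$, the question of this growth goes back to E.~M.~Stein and J.-O.~Str\"omberg \cite{StSt}. D.~Spector and C.~B.~Stockdale \cite{SpSt} recently obtained the bound $O(\log n)$, and Z.~Wang, J.~Yu, F.~Zhang, X.~Zhang and S.~Zhao \cite{WYZZZ} improved it to $O(\log\log n)$. We prove that $O(\log n)$ holds on every manifold with $\Ric\ge0$, and that it cannot be improved even for convex hypersurfaces.

\smallskip

The proof of the upper bound uses no kernel estimates and no covering argument. A bounded concave function of the solution has finite energy, as in the theory of parabolic equations with $L^1$ data \cite{BoGa}. We deduce that it has half a time derivative in $L^2$, in a one-sided sense. An inequality of Li--Yau type \cite{LY} and a logarithmic estimate in the spirit of \cite{BrGa} then reduce the problem to long time averages. These are controlled by the Hardy inequality or, as in \cite{StSt}, by the maximal ergodic theorem.

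For the lower bound, we build a convex potential which holds mass back and releases it at prescribed places and times. Delays were used by D.~Ornstein \cite{Or} and T.~Tao \cite{Tao} in their counterexamples to $L^1$ ergodic theorems. Our arrangement of the sources is in the spirit of the examples of R.~Kaufman and J.-M.~Wu \cite{KW} on null sets of parabolic measure. The new point is that one convex function can both delay and focus the mass.

\subsection*{Structure of the paper}
Section~\ref{s:frame} describes the setting, and the results are stated in Section~\ref{s:main}. Section~\ref{s:prep} contains two preliminary lemmas. The energy estimates of Section~\ref{s:energy} lead to the upper bound in Section~\ref{s:upper}. The convex potential is constructed in Section~\ref{s:valley} and used for the lower bound in Section~\ref{s:lower}. The remaining proofs are in Section~\ref{s:completion}, which ends with the sharpness assertions.

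\subsection*{Notation}
The constants $c>0$ and $C<\infty$ are absolute unless otherwise stated; in particular, they do not depend on the dimension. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Matrices and tensors are measured in the operator norm, and $a_+=\max(a,0)$.

\section{The weighted framework}\label{s:frame}

\subsection{Preliminaries}
Let $M$ be a complete connected Riemannian manifold without boundary, of dimension $n\ge1$. Let $V\in C^\infty(M)$, and let $Z$ be a smooth vector field with $\operatorname{div}(e^{-V}Z)=0$. We set
\[
d\mu=e^{-V}d\mathrm{vol},\qquad b=-\nabla V+Z,\qquad \LL=\Delta+\langle b,\nabla\rangle .
\]
The operator $\LL$ is symmetric in $L^2(\mu)$ when $Z=0$. For every compactly supported Lipschitz function $\psi$,
\begin{equation}\label{divfree}
\int\langle Z,\nabla\psi\rangle\,d\mu=0 .
\end{equation}

By a \emph{domain} we mean a relatively compact connected open set $D$ with smooth boundary; if $M$ is compact we allow $D=M$. Let $\HH_t^D$ be the semigroup generated by $\LL$ in $D$ with Dirichlet conditions. It is positive and contractive on $L^\infty$. So is its adjoint, which corresponds to $-Z$, and thus $\HH_t^D$ is also contractive on $L^1(\mu)$. As $D$ increases to $M$, the kernels of $\HH_t^D$ with respect to $\mu$ increase to the smooth positive kernel $p_t(x,y)$ of the minimal semigroup $\HH_t$ generated by $\LL$. We define
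\[
\HH_*f(x)=\sup_{t>0}|\HH_tf(x)|,\qquad N(\LL)=\|\HH_*\|_{L^1(\mu)\to L^{1,\infty}(\mu)} .
\]
Since $\HH_tf\to f$ as $t\to0$ for $f\in C_c(M)$, one always has $N(\LL)\ge1$. When $M=\R^n$ and $Z=0$, we write $N(V)$ instead of $N(\LL)$.

\subsection{The local scale}
Call $\psi$ \emph{admissible} if it is Lipschitz and compactly supported, and $\mu\{\psi\ne0\}\le\mu(M)/2$. The last condition is void if $\mu(M)=\infty$. Our hypotheses involve a Borel function $r\colon M\to(0,\infty]$ and a number $\Lambda\ge1$.
\begin{enumerate}
\item[(H1)] For each $x\in M$, one has throughout the ball $B(x,r(x))$
\[
\Ric\ge-r(x)^{-2},\qquad |\nabla V|+|Z|\le r(x)^{-1},\qquad |\nabla b|\le r(x)^{-2}.
\]
\item[(H2)] Every admissible $\psi$ satisfies the Hardy inequality
\[
\int r^{-2}\psi^2\,d\mu\le\Lambda\int|\nabla\psi|^2\,d\mu .
\]
\end{enumerate}
Condition (H1) only fixes the scale, and can always be met by taking $r$ small. The actual assumption is (H2). To verify it, we integrate $\operatorname{div}(\psi^2e^{-V}\nabla V)$ and use $2\psi\langle\nabla V,\nabla\psi\rangle\le\frac12|\nabla V|^2\psi^2+2|\nabla\psi|^2$. This gives the well-known inequality
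\begin{equation}\label{hardy}
\int|\nabla V|^2\psi^2\,d\mu\le4\int|\nabla\psi|^2\,d\mu+2\int\psi^2\,\Delta V\,d\mu .
\end{equation}

We say that there is a \emph{spectral gap} $\lambda>0$ if $\lambda\int(\psi-\bar\psi)^2d\mu\le\int|\nabla\psi|^2d\mu$ for all compactly supported Lipschitz $\psi$. Here $\bar\psi$ is the mean of $\psi$ if $\mu(M)<\infty$, and $0$ otherwise. By the Cauchy--Schwarz inequality, admissible functions then satisfy
\begin{equation}\label{gap}
\int\psi^2\,d\mu\le\frac2\lambda\int|\nabla\psi|^2\,d\mu .
\end{equation}

\section{The main results}\label{s:main}

\begin{theorem}\label{t:upper}
Assume \textup{(H1)} and \textup{(H2)}. Then $\HH_*$ is of weak type $(1,1)$ with respect to $\mu$, and bounded on $L^p(\mu)$ for $1<p\le\infty$. More precisely,
\[
N(\LL)\lesssim\sigma\log(1+n+\Lambda),
\]
where $\sigma=1$ if $Z=0$, and $\sigma=1+\sqrt\Lambda$ otherwise.
\end{theorem}

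We give two consequences in which the function $r$ does not appear.

\begin{corollary}\label{c:manifold}
Suppose that there is a spectral gap $\lambda>0$, and that for some $K>0$ and $a\ge0$
\[
\Ric\ge-K,\qquad|\nabla^2V|\le K,\qquad|\nabla Z|\le K,\qquad|Z|\le a\big(\sqrt K+|\nabla V|\big).
\]
Then $\HH_*$ is of weak type $(1,1)$. If $Z=0$, then $N(\LL)\lesssim\log\big(n(2+K/\lambda)\big)$.
\end{corollary}

With $V=0$ and $Z=0$, this covers the symmetric spaces of noncompact type, the Damek--Ricci spaces and all Cartan--Hadamard manifolds of pinched negative curvature. It also covers the product of any of these with an arbitrary complete manifold of Ricci curvature bounded below.

\begin{corollary}\label{c:euclid}
Let $V\in C^\infty(\R^n)$ satisfy $\liminf_{|x|\to\infty}|\nabla V(x)|>0$ and $|\nabla^2V|=o(|\nabla V|^2)$ at infinity. Let $Z=J\nabla V$, where $J$ is any antisymmetric matrix. Then $\HH_*$ is of weak type $(1,1)$.
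\end{corollary}

The condition $\operatorname{div}(e^{-V}Z)=0$ is automatic here. Examples are the potentials $\pm(1+|x|^2)^{p/2}$ with $p\ge1$, and all nonconstant polynomials whose leading homogeneous part has no critical point outside the origin.

The operators $\frac12\operatorname{tr}(Q\nabla^2)\pm\langle Bx,\nabla\rangle$ of \cite{CCS,BCCS} are the case of a definite quadratic form. Indeed, a linear change of variables gives $Q=2I$. Then $Q_\infty=\int_0^\infty e^{sB}Qe^{sB^*}ds$ satisfies $BQ_\infty+Q_\infty B^*=-2I$, so that $J=BQ_\infty+I$ is antisymmetric. With $V=\pm\frac12\langle Q_\infty^{-1}x,x\rangle$ one has $\pm Bx=-\nabla V+J\nabla V$.

The next result shows that the upper bound on the Hessian in Corollary~\ref{c:manifold} cannot be dropped, except in dimension one. Let $\mathcal V$ be the set of $V\in C^\infty(\R^2)$ with $\nabla^2V\ge I$. It is closed in the Fr\'echet space $C^\infty(\R^2)$, and thus completely metrizable.

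\begin{theorem}\label{t:convex}
Let $Z=0$.
\begin{enumerate}
\item[(i)] Every $V\in C^\infty(\R)$ satisfies $N(V)\le4$.
\item[(ii)] For all $V$ in a dense $G_\delta$ subset of $\mathcal V$, the operator $f\mapsto\sup_{0<t<\varepsilon}|\HH_tf|$ is not of weak type $(1,1)$ for any $\varepsilon>0$.
\end{enumerate}
In particular, for each $n\ge2$ there is a $V\in C^\infty(\R^n)$ with $\nabla^2V\ge I$ and $N(V)=\infty$.
\end{theorem}

In infinitely many dimensions, even almost everywhere convergence fails.

\begin{corollary}\label{c:infinite}
Let $V$ be as in Theorem~\ref{t:convex}\textup{(ii)}, normalized so that $\mu(\R^2)=1$. For the product semigroup on $(\R^2)^{\mathbb N}$, there is a nonnegative $f\in L^1(\mu^{\otimes\mathbb N})$ such that $\limsup_{t\to0}\HH_tf=\infty$ almost everywhere.
\end{corollary}

For the corresponding question in Gaussian space, raised by V.~I.~Bogachev, see \cite{WYZZZ}. Finally, the logarithm in Theorem~\ref{t:upper} is sharp both in $\Lambda$ and in $n$.

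\begin{theorem}\label{t:sharp}
Let $Z=0$.
\begin{enumerate}
\item[(i)] For $n\ge2$ and $\kappa\ge1$,
\[
\log(2\kappa)\lesssim\sup\big\{N(V)\colon V\in C^\infty(\R^n),\ I\le\nabla^2V\le\kappa I\big\}\lesssim\log(2n\kappa).
\]
\item[(ii)] For $n\ge2$,
\[
\sup\big\{N(\Delta_M)\colon\dim M=n,\ \Ric\ge0\big\}\simeq\log n .
\]
The lower bound holds already for compact hypersurfaces of $\R^{n+1}$ with positive sectional curvature.
\end{enumerate}
\end{theorem}

Part (i) gives the exact order when $n$ is fixed, and more generally when $\kappa\ge n$. We do not determine the dependence on $n$ for fixed $\kappa$.

\section{Preparation for the proof}\label{s:prep}

In Sections~\ref{s:prep}--\ref{s:upper} we assume (H1) and (H2).

\subsection{Reductions}
The $L^p$ bounds in Theorem~\ref{t:upper} follow by interpolation from the weak type $(1,1)$ and the trivial $L^\infty$ bound. It is enough to consider nonzero, nonnegative $f\in C_c^\infty(M)$. Indeed, if such functions $f_j$ tend to $|f|$ in $L^1(\mu)$ and almost everywhere, then $\HH_*f\le\liminf\HH_*f_j$ by Fatou's lemma. By homogeneity, we need only prove
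\begin{equation}\label{goal}
\mu\{\HH_*f>6\}\lesssim\sigma\log(1+n+\Lambda)\,\|f\|_1 .
\end{equation}
This is trivial if $\mu(M)<6\|f\|_1$, so we also assume
\begin{equation}\label{small}
6\|f\|_1\le\mu(M).
\end{equation}
The function $u(x,t)=\HH_tf(x)$ is smooth and positive for $t>0$, and $\partial_tu=\LL u$.

\subsection{A lower bound for the time derivative}
The following lemma is proved by the method of Li and Yau \cite{LY}. We give the argument in order to track the dimension and the drift.

\begin{lemma}\label{l:LY}
For all $x\in M$ and $t>0$,
\[
\partial_t\log u(x,t)\ge-C\Big(\frac nt+\frac{n^2}{r(x)^2}\Big).
\]
\end{lemma}

\begin{proof}
Fix $x$ and write $r=r(x)$. If $r(x)=\infty$, we use any finite $r$ and let it tend to infinity at the end. After an arbitrarily small shift in time, we may assume that $w=\log u$ is smooth up to $t=0$. One has $\partial_tw=\LL w+|\nabla w|^2$. Set
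\[
P=|\nabla w|^2-2\partial_tw,\qquad\square=\LL+2\langle\nabla w,\nabla\rangle-\partial_t .
\]
Then $\square\,\partial_tw=0$, and Bochner's formula gives
\[
\square P=2|\nabla^2w|_{\rm HS}^2+2\Ric(\nabla w,\nabla w)-2\langle\nabla_{\nabla w}b,\nabla w\rangle .
\]
Here $n|\nabla^2w|^2_{\rm HS}\ge(\Delta w)^2\ge\frac12(\LL w)^2-|b|^2|\nabla w|^2$ and $\LL w=-\frac12(P+|\nabla w|^2)$. So (H1) implies that in $B(x,r)$
\begin{equation}\label{bochner}
\square P\ge\frac1{4n}\big(P+|\nabla w|^2\big)^2-\frac6{r^2}|\nabla w|^2 .
\end{equation}

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\eta=\chi(d(x,\cdot)/r)^2$. Then $|\nabla\eta|^2\le C\eta/r^2$. By (H1) and the Laplacian comparison theorem, $\LL\eta\ge-Cn/r^2$ in the barrier sense. As in \cite{LY}, Calabi's trick lets us treat $\eta$ as smooth at a maximum point.

Suppose that the maximum of $s\,\eta(y)P(y,s)$ over $M\times[0,t]$ is positive. Where it is attained, $\nabla P=-P\nabla\eta/\eta$ and $\square(s\eta P)\le0$. Hence
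\[
\eta^2\,\square P\le\eta P\Big(-\LL\eta+2|\nabla w||\nabla\eta|+\frac{2|\nabla\eta|^2}\eta+\frac1s\Big).
\]
With $\Sigma=\eta(P+|\nabla w|^2)$, this and \eqref{bochner} give
\[
\frac{\Sigma^2}{4n}\lesssim\Sigma\Big(\frac n{r^2}+\frac{\sqrt\Sigma}r+\frac1s\Big),\qquad\text{so that}\qquad\Sigma\lesssim\frac{n^2}{r^2}+\frac ns .
\]
Therefore $tP(x,t)\lesssim n+n^2t/r^2$, which is also true if the maximum is not positive. Since $-2\partial_tw\le P$, the lemma follows.
\end{proof}

\subsection{Means over nested intervals}
For a bounded continuous function $h$ on $(0,\infty)$, set
\[
[h]^2=\int_0^\infty\!\!\int_0^\infty\big(h(s)-h(s+\tau)\big)_+^2\,\frac{ds\,d\tau}{\tau^2}.
\]

\begin{lemma}\label{l:means}
Fix $t>0$ and let $a(\delta)$ be the mean of $h$ over $[t,t+\delta]$. Then for $\delta>0$ and $k=0,1,\dots$
\[
a(\delta)-a(2^k\delta)\le\sqrt k\,[h].
\]
\end{lemma}

\begin{proof}
Let $R_\delta=[t,t+\delta]\times[t+\delta,t+2\delta]$. For $(s,s')\in R_\delta$ one has $0\le s'-s\le2\delta$, so
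\[
a(\delta)-a(2\delta)=\frac1{2\delta^2}\iint_{R_\delta}\big(h(s)-h(s')\big)\,ds\,ds'
\le\bigg(\iint_{R_\delta}\frac{(h(s)-h(s'))_+^2}{(s'-s)^2}\,ds\,ds'\bigg)^{1/2}.
\]
The squares $R_{2^j\delta}$, $0\le j<k$, have disjoint interiors. Now sum in $j$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The energy estimates}\label{s:energy}

We truncate $u$ by setting $g=u/(1+u)$, and define
\[
F(x)=[g(x,\cdot)]^2,\qquad G(x)=r(x)^{-2}\int_0^\infty\big(g(x,t)-\tfrac14\big)_+^2\,dt .
\]
This section is devoted to the following result.

\begin{proposition}\label{p:energy}
One has $\int F\,d\mu\lesssim\sigma\|f\|_1$ and $\int G\,d\mu\le\Lambda\|f\|_1$.
\end{proposition}

\begin{proof}
By Fatou's lemma, we may replace $u$ by $\HH_t^Df$, where $D$ is a domain containing the support of $f$. Then $u$ and $g$ are smooth on $\overline D\times[0,\infty)$ and vanish on $\partial D$. We extend them by zero and write $g_t=g(\cdot,t)$. Norms are taken in $L^2(\mu)$ unless otherwise indicated. Since $s\mapsto s/(1+s)$ is concave,
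\begin{equation}\label{super}
\partial_tg\ge\LL g\qquad\text{in }D .
\end{equation}

Let $\Psi''(s)=(1+s)^{-4}$ and $\Psi(0)=\Psi'(0)=0$, so that $0\le\Psi(s)\le s$ for $s\ge0$. Integration by parts and \eqref{divfree} give $\frac d{dt}\int\Psi(u)\,d\mu=-\|\nabla g_t\|^2$. Hence
\begin{equation}\label{energy}
\int_0^\infty\|\nabla g_t\|^2\,dt\le\|f\|_1 .
\end{equation}
The function $(g_t-\frac14)_+$ is nonzero only where $u>1/3$. This set has measure at most $3\|f\|_1$, so the function is admissible by \eqref{small}. Now (H2) and \eqref{energy} give the estimate for $G$.

To deal with $F$, we first claim that for $\psi\in C^\infty(\overline D)$ vanishing on $\partial D$,
\begin{equation}\label{sector}
\Big|\int_D\psi\,\LL g_t\,d\mu\Big|\le\sigma\,\|\nabla g_t\|\,\|\nabla\psi\| .
\end{equation}
After an integration by parts, it remains to bound $\int\psi\langle Z,\nabla g_t\rangle d\mu$. If $\mu(M)=\infty$, we use $|Z|\le1/r$ and (H2). If $\mu(M)<\infty$, we extend $\psi$ by zero and subtract a median $m$; by \eqref{divfree} this does not change the integral. The functions $(\psi-m)_+$ and $(m-\psi)_+$ become admissible when multiplied by cutoff functions. Since $M$ is complete, these can be chosen to increase to $1$ with gradients tending uniformly to $0$. So (H2) gives $\|(\psi-m)/r\|^2\le\Lambda\|\nabla\psi\|^2$, and \eqref{sector} follows.

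Let $A$ be the self-adjoint operator $-\Delta+\langle\nabla V,\nabla\rangle$ in $L^2(D,\mu)$ with Dirichlet conditions. It has an orthonormal basis of eigenfunctions $e_j$, with eigenvalues $\lambda_j\ge0$. By \eqref{sector}, the function $\LL g_t$ is orthogonal to the kernel of $A$, and
\[
\sum_{\lambda_j>0}\lambda_j^{-1}\langle\LL g_t,e_j\rangle^2\le\sigma^2\|\nabla g_t\|^2 .
\]
With $T_\tau=e^{-\sigma\tau A}$, the eigenfunction expansion therefore gives
\begin{equation}\label{LP}
\int_0^\infty\|(I-T_\tau)g_t\|^2\,\frac{d\tau}{\tau^2}+\int_0^\infty\|T_\tau\LL g_t\|^2\,d\tau\lesssim\sigma\|\nabla g_t\|^2 .
\end{equation}
The operator $T_\tau$ preserves positivity, so \eqref{super} implies the pointwise inequality
\[
g_t-g_{t+\tau}\le(I-T_\tau)g_t-(I-T_\tau)g_{t+\tau}-\int_t^{t+\tau}T_\tau\LL g_s\,ds .
\]
We take positive parts, square, and integrate in $x$ and $t$. The result is
\[
\int_0^\infty\big\|(g_t-g_{t+\tau})_+\big\|^2dt\lesssim\int_0^\infty\Big(\|(I-T_\tau)g_t\|^2+\tau^2\|T_\tau\LL g_t\|^2\Big)dt .
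\]
Integrating against $d\tau/\tau^2$ and using \eqref{LP} and \eqref{energy}, we obtain the estimate for $F$.
\end{proof}

\section{The upper bound for the maximal function}\label{s:upper}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
We prove \eqref{goal}. Suppose that $u(x,t)>6$, and set
\[
\delta=c_0\min\big(t/n,\ r(x)^2/n^2\big),\qquad T=\min\big(t,\ \Lambda r(x)^2\big).
\]
If the absolute constant $c_0\le1$ is small enough, Lemma~\ref{l:LY} shows that $u(x,s)\ge3$ for $t\le s\le t+\delta$. On this interval, then, $g(x,s)\ge3/4$.

Since $1\le T/\delta\le n^2\Lambda/c_0$, there is an integer $k\ge0$ with $T\le2^k\delta<2T$, and
\[
k\le L:=C\log(1+n+\Lambda).
\]
Let $I=[t,t+2^k\delta]$. By Lemma~\ref{l:means}, either $F(x)\ge1/(16L)$ or the mean of $g(x,\cdot)$ over $I$ is at least $1/2$. Assume the latter.

If $T=t$, then $I\subset[0,3t]$ and $|I|\ge t$. Since $g\le u$, we get
\[
\mathcal Ef(x):=\sup_{\tau>0}\frac1\tau\int_0^\tau\HH_sf(x)\,ds\ge\frac16 .
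\]
If instead $T=\Lambda r(x)^2$, we observe that the mean of $(g(x,\cdot)-\frac14)_+$ over $I$ is at least $1/4$. By Jensen's inequality, $G(x)\ge r(x)^{-2}|I|/16\ge\Lambda/16$.

We have shown that
\[
\{\HH_*f>6\}\subset\{F\ge1/(16L)\}\cup\{G\ge\Lambda/16\}\cup\{\mathcal Ef\ge1/6\}.
\]
By Proposition~\ref{p:energy}, the first two sets have measure at most $C\sigma L\|f\|_1$ and $16\|f\|_1$. The Hopf--Dunford--Schwartz theorem \cite[Section VIII.7]{DS} says that the ergodic maximal operator of a strongly continuous semigroup of $L^1$ and $L^\infty$ contractions is of weak type $(1,1)$, with an absolute constant. We apply it to $\HH^D_t$ and let $D$ increase to $M$. The third set thus has measure at most $C\|f\|_1$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:manifold}]
Take $1/r=(2+2a)(\sqrt K+|\nabla V|)$. In $B(x,r(x))$ one has $|\nabla V|\le|\nabla V(x)|+\sqrt K$ and $|\nabla b|\le2K$, which gives (H1). Since $|\Delta V|\le nK$, inequalities \eqref{hardy} and \eqref{gap} give (H2) with $\Lambda=C(1+a)^2(1+nK/\lambda)$. When $Z=0$, we may take $a=0$.
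\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:euclid}]
Here constants may depend on $n$, $V$ and $J$. Let $m=1+|\nabla V|$. Then $|\nabla^2V|\lesssim m^2$, so $1/m$ is Lipschitz, and (H1) holds with $r=c/m$ for a small $c$. Outside a large ball $B_0$, one has $4|\Delta V|\le|\nabla V|^2$ and $m\lesssim|\nabla V|$. So \eqref{hardy} gives
\[
\int m^2\psi^2\,d\mu\lesssim\int|\nabla\psi|^2\,d\mu+\int_{B_0}\psi^2\,d\mu .
\]
If (H2) failed for every $\Lambda$, there would be admissible $\psi_j$ with $\int m^2\psi_j^2\,d\mu=1$ and $\int|\nabla\psi_j|^2d\mu\to0$. By Rellich's theorem, a subsequence would converge in $L^2_{\rm loc}$ and almost everywhere to a constant, which is nonzero by the last display. Fatou's lemma would then give both $\mu(\R^n)<\infty$ and $\liminf\mu\{\psi_j\ne0\}=\mu(\R^n)$ along this subsequence. This contradicts admissibility.
\end{proof}

\section{A convex potential with a narrow valley}\label{s:valley}

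In this section and the next, $M=\R^2$ and $Z=0$. We let $k$ be an integer larger than a suitable absolute constant, and set $\ell=2^k$. The exponents of $\ell$ are not optimized; all that matters is that they are fixed.

\subsection{The potential}
Fix a smooth convex function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,0]$ and $\theta'=1$ on $[1,\infty)$. Choose $h\in C^\infty(\R)$ such that $0\le h''\le1$, $h''=0$ outside $[-\ell^2-1,4\ell^4+1]$, and
\begin{equation}\label{hdef}
h(0)=-\ell^4,\qquad h'(s)=s+2\ell^2\quad\text{for }-\ell^2\le s\le4\ell^4 .
\end{equation}
Then $1\le h'\le5\ell^4$. Our potential is
\[
W(x)=\theta\big(h(x_1)+\ell^{10}x_2\big)+\theta\big(h(x_1)-\ell^{10}x_2\big).
\]
It is smooth, convex and nonnegative, and
\begin{equation}\label{Wbounds}
W(0)=0,\qquad|\nabla W|\le3\ell^{10},\qquad|\nabla^2W|\lesssim\ell^{20}.
\end{equation}
We record three further properties, writing $\omega=\ell^{-6}$.
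\begin{enumerate}
\item[(W1)] $W=0$ in the sector $\{x_1+\ell^{10}|x_2|\le0\}$.
\item[(W2)] If $|x_1|\le\ell^2/10$, then $W(x)=0$ for $|x_2|\le\omega/2$, and $\int_\R e^{-W(x)}dx_2\le3\omega$.
\item[(W3)] In the set $\{\ell^{10}x_2>|h(x_1)|+1\}$, the function $W$ has the same gradient as $W_0(x)=h(x_1)+\ell^{10}x_2$.
\end{enumerate}
Property (W1) holds because $h(s)\le s$ for $s\le0$. For (W2), observe that $|h(s)+\ell^4|\le\ell^4/4$ when $|s|\le\ell^2/10$, and that $\theta(s)\ge(s-1)_+$. Property (W3) is immediate.

So $W$ is flat in a thin valley along the $x_1$ axis. Above the valley, the second coordinate runs like a clock, while the drift $-h'$ focuses the first coordinate.

\subsection{The diffusion}
Let $\mu$, $\HH_t$ and $p_t$ be associated with $W$. The kernel $p_t$ is symmetric, and it is the transition density with respect to $\mu$ of the process
\[
dX_t=-\nabla W(X_t)\,dt+\sqrt2\,d\beta_t ,
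\]
where $\beta$ is a standard planar Brownian motion. Let $\xi$ be a gradient trajectory, that is, $\dot\xi=-\nabla W(\xi)$. By It\^o's formula and the convexity of $W$, the process $|X_t-\xi_t|^2+4(T-t)$ is a nonnegative supermartingale on $[0,T]$. For a deterministic starting point we thus have
\begin{equation}\label{coupling}
\PP\Big(\sup_{t\le T}|X_t-\xi_t|\ge R\Big)\le\frac{|X_0-\xi_0|^2+4T}{R^2}.
\end{equation}
The same holds with $W$ replaced by $W_0$.

The first lemma says that inside the valley, the kernel is as large as a one-dimensional heat kernel.

\begin{lemma}\label{l:kernel}
Let $|x_1|\le\ell$, $|x_2|\le\omega/2$ and $0<t\le\ell^3$. If $|x-y|\le\sqrt t/6$, then
\[
p_t(x,y)\ge\frac1{72\,\omega\sqrt t}.
\]
\end{lemma}

\begin{proof}
Let $B=B(x,3\sqrt t)$. By (W2), $\mu(B)\le18\,\omega\sqrt t$, and the constant $x$ is a gradient trajectory. So \eqref{coupling} gives $\int_Bp_{t/2}(x,\cdot)\,d\mu\ge3/4$.

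For convex potentials, the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{BGL} implies $|\nabla\HH_s\varphi|\le(2s)^{-1/2}\|\varphi\|_\infty$. By duality,
\[
\int|p_{t/2}(x,\cdot)-p_{t/2}(y,\cdot)|\,d\mu\le\frac{|x-y|}{\sqrt t}\le\frac16 .
\]
The function $m=\min\big(p_{t/2}(x,\cdot),p_{t/2}(y,\cdot)\big)$ therefore satisfies $\int_Bm\,d\mu\ge1/2$. Hence $p_t(x,y)\ge\int_Bm^2\,d\mu\ge1/(4\mu(B))$.
\end{proof}

The second lemma says that mass can be delivered to a given point of the valley at a given time. The error is bounded, although the delay may be of order $\ell^2$.

\begin{lemma}\label{l:delivery}
Let $0\le z\le\ell$ and $\ell\le T\le2^{14}\ell^2$. There is a point $y$ with $|y|\le\ell^{13}-1$ such that, whenever $|X_0-y|\le1$,
\[
\PP\big(|X_{T+1}-(z,0)|\le10\big)\ge1/2 .
\]
\end{lemma}

\begin{proof}
We denote the coordinates of paths by superscripts. Let $\xi$ be the gradient trajectory of $W_0$ with $\xi_T=(z,2\ell^2)$, and take $y=\xi_0$. For $0\le t\le T$,
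\[
0\le\xi^{(1)}_t\le\ell+5\ell^4T\le\ell^7/2,\qquad\xi^{(2)}_t=2\ell^2+\ell^{10}(T-t),
\]
which gives the bound for $|y|$.

Let $Y$ be the diffusion for $W_0$, with the same starting point and Brownian motion as $X$. By \eqref{coupling}, the event
\[
\Omega=\Big\{\sup_{t\le T}|Y_t-\xi_t|<\ell^2\Big\}
\]
has probability at least $9/10$. On $\Omega$, for $t\le T$, one has $\ell^{10}Y^{(2)}_t\ge\ell^{12}$ and $|h(Y^{(1)}_t)|\le6\ell^{11}$. So (W3) shows that $X=Y$ up to time $T$ on this event.

Let $T'=T-2\log\ell>0$. For $T'\le t\le T$, \eqref{hdef} gives
\[
\xi^{(1)}_t=(z+2\ell^2)e^{T-t}-2\ell^2\in[0,3\ell^4].
\]
On $\Omega$, both $\xi^{(1)}_t$ and $Y^{(1)}_t$ then lie in the interval where $h''=1$. Their difference solves a linear equation, and
\[
Y^{(1)}_T-z=\ell^{-2}\big(Y^{(1)}_{T'}-\xi^{(1)}_{T'}\big)+\sqrt2\int_{T'}^Te^{t-T}\,d\beta^{(1)}_t .
\]
The first term is at most $1$ in absolute value on $\Omega$. The second is centered with variance at most $1$. Thus, with probability at least $9/10-1/9>2/3$,
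\begin{equation}\label{arrival}
|X^{(1)}_T-z|\le4,\qquad\ell^2\le X^{(2)}_T\le3\ell^2 .
\end{equation}

Now let $\zeta$ be the gradient trajectory of $W$ starting at a point $X_T$ as in \eqref{arrival}. It stays in the upper half-plane, since the $x_1$ axis is invariant. As long as $|\zeta^{(1)}|\le\ell^2/10$, only the first term of $W$ contributes, and
\[
\dot\zeta=-\theta'\big(h(\zeta^{(1)})+\ell^{10}\zeta^{(2)}\big)\,\big(h'(\zeta^{(1)}),\,\ell^{10}\big).
\]
So $\zeta^{(2)}$ is nonincreasing, and the total displacement of $\zeta^{(1)}$ is at most $5\ell^{-6}\cdot3\ell^2\le1$. In particular, the formula holds for all positive times. While $\zeta^{(2)}\ge1$, this coordinate decreases at speed $\ell^{10}$. At time $1$ we therefore have $|\zeta_1-(z,0)|\le6$.

By the Markov property and \eqref{coupling}, the conditional probability that $|X_{T+1}-\zeta_1|\le4$ is at least $3/4$. Since $\frac23\cdot\frac34=\frac12$, the lemma is proved.
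\end{proof}

\section{The lower bound for the maximal function}\label{s:lower}

Let $D=B(0,\ell^{15})$. For $V\in C^\infty(\overline D)$, we write $d\mu_V=e^{-V}dx$ and let $\HH_t^{V,D}$ be the corresponding Dirichlet semigroup in $D$. We set $\|V\|_{C^2}=\sup_{\overline D}(|V|+|\nabla V|+|\nabla^2V|)$.

\begin{proposition}\label{p:lower}
There are a bounded function $f\ge0$ supported in $D$, with $\|f\|_1>0$, and times $t_0,\dots,t_{\ell-1}\in(0,\ell^3]$ with the following property. If $\|V-W\|_{C^2}\le\ell^{-14}$, then
\begin{equation}\label{lower}
\mu_V\Big\{x\in D\colon\max_i\HH_{t_i}^{V,D}f(x)>ck\Big\}\ge c\,\|f\|_{L^1(\mu_V)} .
\end{equation}
\end{proposition}

\begin{proof}
Write each $i\in\{0,\dots,\ell-1\}$ in binary form as $i=\sum_{j<k}\epsilon_j(i)2^j$, and define
\[
t_i=\ell+1+2^{14}\sum_{j<k}\epsilon_j(i)\,4^j .
\]
Let $y_i$ be the point given by Lemma~\ref{l:delivery} for $z=i$ and $T=t_i-1$. Set
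\[
B_i=B(y_i,1),\qquad f=\omega\sum_i\frac{\mathbf 1_{B_i}}{\mu(B_i)},\qquad E_i=[i,i+1)\times[-\omega/2,\omega/2].
\]
Then $\|f\|_{L^1(\mu)}=\ell\omega$. The sets $E_i$ are disjoint, and $\mu(E_i)=\omega$ by (W2). We claim that
\begin{equation}\label{digits}
\HH_{t_i}f(x)\gtrsim\sum_{j<k}\epsilon_j(i),\qquad x\in E_i .
\end{equation}

Fix $i$, a point $x\in E_i$, and a $j$ with $\epsilon_j(i)=1$. Let $I_j$ be the set of those $i'$ with $\epsilon_j(i')=0$ whose digits of index larger than $j$ agree with those of $i$. It has $2^j$ elements, and different values of $j$ give disjoint sets. For $i'\in I_j$,
\[
0<i-i'<2^{j+1},\qquad\tfrac23\,2^{14}4^j\le t_i-t_{i'}\le\tfrac43\,2^{14}4^j .
\]
If $|v-(i',0)|\le10$, it follows that $|x-v|\le14\cdot2^j\le\frac16\sqrt{t_i-t_{i'}}$. Lemma~\ref{l:kernel} then gives $p_{t_i-t_{i'}}(x,v)\gtrsim2^{-j}/\omega$. By Lemma~\ref{l:delivery}, the process started at any $y\in B_{i'}$ is at such a point $v$ at time $t_{i'}$, with probability at least $1/2$. Hence
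\[
p_{t_i}(x,y)=\mathbb E^y\big[p_{t_i-t_{i'}}(x,X_{t_{i'}})\big]\gtrsim2^{-j}/\omega,\qquad y\in B_{i'} .
\]
The indices $i'\in I_j$ thus contribute at least an absolute constant to $\HH_{t_i}f(x)$. Summing in $j$, we get \eqref{digits}.

Next we pass to the Dirichlet semigroup. Apply \eqref{coupling} to the constant trajectory $0$. It shows that the process started in the support of $f$ leaves $D$ before time $\ell^3$ with probability at most $2\ell^{-4}$. By the symmetry of the kernels,
\[
\int\big(\HH_{t_i}f-\HH_{t_i}^{W,D}f\big)\,d\mu\le2\ell^{-4}\|f\|_{L^1(\mu)}=2\ell^{-3}\omega .
\]
The integrand is nonnegative, so it is at most $1$ on half of $E_i$ or more. At least half of the indices $i$ have digit sum at least $k/2$. Since $k$ is large, \eqref{digits} now gives \eqref{lower} for $V=W$.

Finally, let $q_V=\frac14|\nabla V|^2-\frac12\Delta V$. Then
\[
\HH_t^{V,D}f=e^{V/2}\,e^{t(\Delta_D-q_V)}\big(e^{-V/2}f\big),
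\]
where $\Delta_D$ is the Dirichlet Laplacian. If $\|V-W\|_{C^2}\le\ell^{-14}$, then $|q_V-q_W|\le\ell^{-3}$ in $D$, by \eqref{Wbounds}. The Feynman--Kac formula gives $\HH_t^{V,D}f\ge e^{-2}\HH_t^{W,D}f$ for $t\le\ell^3$. Since the densities of $\mu_V$ and $\mu$ are comparable in $D$, the proposition follows.
\end{proof}

\section{Completion of proofs}\label{completion}\label{s:completion}

We shall use two simple facts. First, replacing $V$ by $V(p+\rho\,\cdot)-a$, where $\rho>0$, divides time by $\rho^2$ and does not change weak type norms. Second, if $V$ is defined in $\R^2$ and $x'\in\R^{n-2}$, then
\begin{equation}\label{product}
N\big(V+\tfrac12|x'|^2\big)\ge N(V),
\end{equation}
as one sees from functions independent of $x'$.

\begin{proof}[Proof of Theorem~\ref{t:convex}]
(i) As in \cite{Mu}, we dominate by the noncentered maximal function. It is enough to treat the Dirichlet semigroup in a bounded interval $(a_0,b_0)$. Fix $x$ in this interval. Let $\varphi\ge0$ be a smooth bump supported in $[x-\varepsilon,x+\varepsilon]$, with $\int\varphi\,d\mu=1$ and with only one critical point where it is positive. Let $u$ be the solution with initial value $\varphi$, and suppose that $u(y,t)>\alpha>0$.

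By Sturm's theorem in the form of \cite{Ang}, the number of zeros of $u(\cdot,s)-\alpha$ is nonincreasing in $s$, and it drops whenever there is a multiple zero. This number is $2$ at time $0$, and at least $2$ at some time larger than $t$. So for $0\le s\le t$ the set $\{u(\cdot,s)>\alpha\}$ is an interval $(a(s),b(s))$, whose endpoints are simple zeros and depend smoothly on $s$. One has
\[
\frac d{ds}\int_{a(s)}^{b_0}(u-\alpha)\,d\mu=\big[e^{-V}u'\big]_{a(s)}^{b_0}\le0 .
\]
Comparing $s=t$ with $s=0$, we get $-\alpha\,\mu([b(t),b_0])\le1-\alpha\,\mu([a(0),b_0])$. If $y\ge x+\varepsilon$, this implies $\alpha\,\mu([x+\varepsilon,y])\le1$. The case $y\le x-\varepsilon$ is symmetric.

Now let $\varepsilon\to0$. We conclude that the Dirichlet kernel $P$ with pole $x$ at time $t$ has intervals as superlevel sets, and that $P(y)\,\mu(I_y)\le1$, where $I_y$ is the closed interval between $x$ and $y$. Let $y^*$ be a maximum point of $P$, and replace $P$ by $P(y^*)$ on $I_{y^*}$. This gives a majorant of $P$ of integral at most $2$, whose superlevel sets are intervals containing $x$. Hence
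\[
\HH_*f(x)\le2\sup_{I\ni x}\frac1{\mu(I)}\int_I|f|\,d\mu,
\]
the supremum being taken over intervals. On the line, this maximal operator has weak type $(1,1)$ norm at most $2$ for any measure. So $N(V)\le4$.

(ii) For large $k$, let $\mathcal U_k$ be the set of those $V\in\mathcal V$ for which there exist $p\in\R^2$, $a\in\R$ and $0<\rho<\ell^{-2}$ with
\[
\|V(p+\rho\,\cdot)-a-W\|_{C^2}<\ell^{-14}.
\]
This set is open. If $V\in\mathcal U_k$, Proposition~\ref{p:lower} shows that $f\mapsto\sup_{t<1/\ell}|\HH_tf|$ has weak type $(1,1)$ norm at least $ck$.

We show that $\mathcal U_k$ is dense. Given $V\in\mathcal V$ and $R>0$, let $p=\big((1+\ell^{10})R,\,0\big)$ and
\[
V_\rho(x)=V(x)+W\big((x-p)/\rho\big).
\]
Then $V_\rho\in\mathcal V$. By (W1), $V_\rho=V$ in $B(0,R)$ for every $\rho>0$. Moreover,
\[
V_\rho(p+\rho x)-V(p)-W(x)=V(p+\rho x)-V(p),
\]
which tends to $0$ in $C^2(\overline D)$ as $\rho\to0$. So $V_\rho\in\mathcal U_k$ for small $\rho$, and density follows since $R$ is arbitrary.

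By Baire's theorem, the intersection of the $\mathcal U_k$ is a dense $G_\delta$ set, and it has the required property. The last assertion of the theorem follows from \eqref{product}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:infinite}]
For each integer $m\ge1$ there is an $f_m\ge0$ on $\R^2$ such that
\[
\pi_m:=\mu\Big\{\sup_{t<1/m}\HH_tf_m>m\Big\}\ge m^2\|f_m\|_1>0 .
\]
Take $\lceil1/\pi_m\rceil$ copies of $f_m$ for every $m$, let each copy depend on its own factor of $(\R^2)^{\mathbb N}$, and let $f$ be their sum. Then $\|f\|_1\le2\sum m^{-2}$. The events in the last display, taken for all the copies, are independent, and their probabilities have infinite sum. By the Borel--Cantelli lemma, almost every point lies in infinitely many of them, and at such a point $\limsup_{t\to0}\HH_tf=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
If $\nabla^2V\ge I$, there is a spectral gap $\lambda=1$; see \cite[Proposition 4.8.1]{BGL}. So the upper bound in (i) follows from Corollary~\ref{c:manifold}. The upper bound in (ii) is Theorem~\ref{t:upper} with $r=\infty$ and $\Lambda=1$.

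For the lower bounds, we may assume that $\kappa$ and $n$, respectively, are large, since $N\ge1$. Let
\[
U(x)=W(x)+\ell^{-45}|x|^2 .
\]
Then $\|U-W\|_{C^2}\le2\ell^{-15}$, so $N(U)\gtrsim k$ by Proposition~\ref{p:lower}. By \eqref{Wbounds}, a dilate of $U$ has Hessian between $I$ and $\ell^{66}I$. Choosing the largest $k$ with $\ell^{66}\le\kappa$ and using \eqref{product}, we get (i).

For (ii), we realize the weight by collapsing spheres, a standard device in Bakry--\'Emery geometry \cite{Lott}. Let $q=n-2$, and take the largest $k$ with $\ell^{66}\le q$, so that $k\simeq\log n$. For $\varepsilon>0$ set
\[
M_\varepsilon=\big\{(x,y)\in\R^2\times\R^{n-1}\colon\varepsilon^{-2}|y|^2+2U(x)/q=1\big\}.
\]
This is a regular level set of a uniformly convex function. It is therefore a compact hypersurface of $\R^{n+1}$ with positive sectional curvature.

In $D$ one has $0\le U\le4\ell^{25}$, $|\nabla U|\le4\ell^{10}$ and $|\nabla^2U|\lesssim\ell^{20}$. There we define
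\[
\varphi=(1-2U/q)^{1/2},\qquad V=-q\log\varphi .
\]
Then $\|V-U\|_{C^2}\lesssim\ell^{50}/q\le\ell^{-16}$, so that $V$ satisfies \eqref{lower}.

The part of $M_\varepsilon$ lying over $D$ is a warped product. Its base is $D$ with the metric $dx^2+\varepsilon^2d\varphi^2$, and its fibres are $q$-spheres of radius $\varepsilon\varphi$. On functions of $x$ alone, its Dirichlet heat semigroup acts as the Dirichlet semigroup $\HH_t^\varepsilon$ of the base with weight $\varphi^q=e^{-V}$. Its Riemannian measure projects to a constant multiple of
\[
d\mu_\varepsilon=e^{-V}\big(1+\varepsilon^2|\nabla\varphi|^2\big)^{1/2}dx .
\]
As $\varepsilon\to0$, the metric and the density converge in $C^\infty(\overline D)$ to the Euclidean metric and to $e^{-V}$. By the Trotter--Kato theorem, $\HH^\varepsilon_{t_i}f\to\HH_{t_i}^{V,D}f$ in $L^2(D)$ for each of the finitely many $i$. For small $\varepsilon$, then, \eqref{lower} holds for $\HH_t^\varepsilon$ and $\mu_\varepsilon$, with $c/2$ instead of $c$. The heat semigroup of $M_\varepsilon$ dominates the Dirichlet semigroup, and we conclude that
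\[
N(\Delta_{M_\varepsilon})\gtrsim k\simeq\log n .\qedhere
\]
\end{proof}

\end{document}
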